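\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\E}{{\bf E}}

\begin{document}
\title{\bf The Complexity of Nash Equilibria in Stable Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Payoffs are usually estimates, and an equilibrium is informative only if it moves little when they change. A bimatrix game is $t$-uniformly stable if perturbing its payoffs by a small $\eps$ moves its equilibria by at most $t\eps$. Balcan and Braverman gave a quasi-polynomial approximation scheme for such games when they have few equilibria. We determine the complexity of this class. If there are finitely many equilibria, an \emph{exact} one can be found in time $n^{O(t^2)}$, which is polynomial for constant $t$. The exponent $2$ is optimal under the Exponential Time Hypothesis (ETH) for PPAD, and the problem is PPAD-hard for $t=n^c$, for every $c>0$. Under the same hypothesis, dropping either finiteness or uniformity makes quasi-polynomial time necessary already for constant $t$. These lower bounds hold even for locating an equilibrium to within a small constant distance.

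Our reduction also shows that games with a unique equilibrium have no polynomial-time approximation scheme, assuming ETH for Unique-End-of-Line. This answers a question of Ghosh, Goldberg, and Hollender.
\end{abstract}

\section{Introduction}

The worst-case complexity of two-player Nash equilibrium is by now well understood. Finding an equilibrium of an $n$-action game is PPAD-complete, even at accuracy $1/\poly(n)$~\cite{DGP,CDT}. An $\eps$-equilibrium can be found in time $n^{O(\log n/\eps^2)}$~\cite{LMM}, and this is essentially optimal under exponential-time assumptions~\cite{Rub,Gol}. Polynomial-time algorithms are known only for large constant $\eps$; see, for example,~\cite{LL}.

These results say little about the games for which one most wants an equilibrium, namely those whose equilibria survive small errors in the payoffs. Awasthi et al.~\cite{ABBSV} and Balcan and Braverman~\cite{BB} asked whether such games are easier. In the terminology of~\cite{BB}, a game is \emph{$t$-uniformly stable} if, for all small $\eps$, every equilibrium of an $\eps$-perturbation lies within distance $t\eps$ of an equilibrium of the game itself. Thus $t$ is a condition number. For games with at most $n^{O(t^2)}$ equilibria, they find an $\eps$-equilibrium in time $n^{O(t^2\log(1/\eps)\log n)}$. This left open whether stability yields polynomial time, and how the running time must depend on $t$. We answer both questions.

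\paragraph{An exact algorithm.} Every $t$-uniformly stable game with finitely many equilibria has an exact equilibrium in which each player uses $O(t^2)$ actions (Theorem~\ref{thm:upper}). It can be found in time $n^{O(t^2)}$. So, under a weaker hypothesis than that of~\cite{BB}, we remove both the error and the logarithms in the exponent.

\paragraph{Matching lower bounds.} Our main technical result (Theorem~\ref{thm:reduction}) is a reduction from End-of-Line that controls the condition number. It turns an instance of size $m$ into an $O(\sqrt k)$-uniformly stable game with $k\,2^{O(m/k)}$ actions and finitely many equilibria, for essentially any $k\le m$. Consequently, the problem is PPAD-hard for $t=n^c$. Under ETH for PPAD, time $n^{O(t^{2-\gamma})}$ is impossible for every $\gamma>0$, even for polylogarithmic $t$. In particular, the approximation scheme of~\cite{BB} cannot be made polynomial.

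Two variants of the reduction show that both hypotheses of our algorithm are needed. Time $n^{\log^{1-o(1)}n}$ is necessary for $O(1)$-uniformly stable games with infinitely many equilibria. It is also necessary for games with finitely many equilibria that are stable, with constant ratio, at one given scale $\eps$. In every case it is already hard to \emph{predict} play, that is, to output a profile within a small constant distance of an equilibrium.

\paragraph{Unique equilibria.} Ghosh, Goldberg, and Hollender~\cite{GGH} recently proved that finding the equilibrium of a game that has only one is equivalent to Unique-End-of-Line. They asked whether, under an appropriate assumption, such games have no polynomial-time approximation scheme. Theorem~\ref{thm:unique} shows this: under ETH for Unique-End-of-Line, some constant accuracy requires time $n^{\log^{1-o(1)}n}$.

\subsection{Related Work}

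Stability as a route around worst-case hardness was proposed for cut problems by Bilu and Linial~\cite{BL}. The algorithms of~\cite{ABBSV,BB} for games rest on sampling, which is the source of their logarithmic factors. Awasthi et al.\ also give a polynomial-time approximation algorithm for their stronger notion of stability when its two parameters are very close together. Our algorithm instead uses quasi-strict equilibria, whose existence is due to Jansen~\cite{Jan} for games with finitely many equilibria and to Norde~\cite{Nor} in general. That an isolated quasi-strict equilibrium has supports of equal size is classical. What we add is a bound on that size.

The previous hardness result for stable games~\cite{BB} concerns equilibria that may move by $\Theta(\eps^{1/4})$ at a single scale $\eps$. The first parsimonious reduction from End-of-Line to bimatrix games is in~\cite{GGH}. Like ours, it keeps solutions away from the points where Boolean values are ambiguous. Our construction is different, and provides the linear size and the stability bounds that we need.

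We borrow several standard devices. Embedding a line as a forward flow accompanied by a backward flow goes back to Hirsch, Papadimitriou, and Vavasis~\cite{HPV}. Imitation games for fixed points appear in~\cite{MT,Bab}, and matching pennies is used to spread weight in~\cite{DGP,CDT}. Packing variables into blocks, and enforcing uniformity with a game of Alth\"ofer~\cite{Alt}, follows~\cite{AIM,BPR}. Golowich~\cite{Gol} uses a Hadamard-type code to obtain the exponent $1/\eps^2$ for general games; a Hadamard matrix plays a related role here.

\section{Preliminaries}

A game is a pair $(R,C)$ of rational payoff matrices with entries in $[0,1]$ and at most $n$ rows and columns. Running times omit factors polynomial in the input length. A profile $(p,q)$ is an \emph{$\eps$-equilibrium} if neither player can gain more than $\eps$ by deviating. It is \emph{well-supported} if every action in either support earns within $\eps$ of a best response. The distance between profiles is the larger of the two variation distances. Our constructions use payoffs in an interval of constant length; rescaling to $[0,1]$ changes only constants.

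An \emph{End-of-Line} instance consists of circuits $S,P:\{0,1\}^\ell\to\{0,1\}^\ell$ with $P(0)=0\ne S(0)$. Its size $m$ is the number of gates, including inputs. A \emph{sink} is a vertex $u$ with $P(S(u))\ne u$. A \emph{source} is a vertex $u\neq0$ with $S(P(u))\ne u$. A solution is a sink or a source. In \emph{Unique-End-of-Line} there is promised to be only one solution. It is then a sink, and there is no source.

\emph{ETH for PPAD} states that End-of-Line requires time $2^{\tilde\Omega(m)}$~\cite{BPR,Rub}. We use only the weaker statement that time $2^{O(m^{1-\gamma})}$ is impossible for every $\gamma>0$. \emph{ETH for Unique-End-of-Line} is this weaker statement for the unique version. The outside results that we use are stated in Appendix~\ref{app:facts}.

\section{Stable Games}

\begin{definition}
A game is \emph{$(\eps,\Delta)$-stable} if every well-supported $\eps$-equilibrium is within distance $\Delta$ of a Nash equilibrium.
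\end{definition}

By~\cite[Theorem 1]{BB}, this holds exactly when every equilibrium of every game obtained by changing each payoff by at most $\eps/2$ is within distance $\Delta$ of an equilibrium of the original game. So the next definition agrees with the one in the introduction up to a factor of two in $t$.

\begin{definition}
Let $t\ge1$ and $\eps_0>0$. A game is \emph{$t$-uniformly stable} (up to $\eps_0$) if it is $(\eps,t\eps)$-stable for all $\eps\le\eps_0$.
\end{definition}

\paragraph{Range of parameters.} In~\cite{BB} it is required that $\eps_0\ge1/\poly(n)$. Our algorithm works for any $\eps_0>0$, while our hard instances meet this requirement. A stable game with a unique equilibrium is also stable in the strong, well-supported sense of~\cite{BB}, where all approximate equilibria lie near one point.

\section{Exact Equilibria in Stable Games}

\begin{theorem}\label{thm:upper}
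Every $t$-uniformly stable game with finitely many equilibria has a Nash equilibrium in which each player uses at most $500t^2$ actions.
\end{theorem}

\paragraph{Proof idea.} At a quasi-strict equilibrium, every best response is played. A small change of strategy inside the support can therefore be detected only by actions in the opponent's support. Stability says that every such change is detected. This gives a square matrix with bounded entries that embeds $\ell_1$ in $\ell_\infty$ with distortion $O(t)$, and a volume comparison bounds its dimension.

\medskip
For a vector $v$, let $\osc_J(v)=\max_{j\in J}v_j-\min_{j\in J}v_j$.

\begin{lemma}\label{lem:detect}
Let $(p,q)$ be an isolated quasi-strict equilibrium of a $t$-uniformly stable game, with supports $I$ and $J$. If $h$ is supported on $I$ and its entries sum to zero, then $\|h\|_1\le 2t\cdot\osc_J(h^TC)$. The analogous statement holds for the other player.
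\end{lemma}

\begin{proof}
Put $\omega=\osc_J(h^TC)$, and let $s>0$ be small. Then $p+sh$ is a strategy with support $I$, and all rows in $I$ are best responses to $q$. Against $p$, the columns outside $J$ are strictly worse than those in $J$, and they remain so against $p+sh$. Hence $(p+sh,q)$ is a well-supported $s\omega$-equilibrium, and some Nash equilibrium lies within distance $ts\omega$ of it. Since $(p,q)$ is isolated, for small $s$ that equilibrium is $(p,q)$. Thus $s\|h\|_1/2\le ts\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take a quasi-strict equilibrium (Fact~\ref{f:norde}). It is isolated. By Lemma~\ref{lem:detect}, the map $h\mapsto h^TC$ is injective from the sum-zero vectors on $I$ to the vectors on $J$ modulo constants. So $|I|\le|J|$, and by symmetry $|I|=|J|$. Label both sets $0,\dots,d$, and assume $d\ge1$. Define the $d\times d$ matrix
\[ D_{ij}=C_{ij}-C_{i0}-C_{0j}+C_{00}\in[-2,2]. \]
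For $u\in\mathbb R^d$, let $h=(-\sum_i u_i,\,u)$. Then $(u^TD)_j=(h^TC)_j-(h^TC)_0$, so the lemma gives
\[ \|u\|_1\le 4t\,\|u^TD\|_\infty . \]
Therefore $D$ is invertible, and the set $\{u:\|u^TD\|_\infty\le1\}$ lies in the $\ell_1$ ball of radius $4t$. Their volumes are $2^d/|\det D|$ and $(8t)^d/d!$. By Hadamard's inequality,
\[ (d/e)^d\le d!\le(4t)^d|\det D|\le(8t\sqrt d)^d . \]
Hence $d\le64e^2t^2$, and $d+1\le500t^2$.
\end{proof}

\begin{corollary}\label{cor:alg}
Let $G$ be $t$-uniformly stable up to $\eps_0$, with finitely many equilibria. Each of the following takes time $n^{O(t^2)}$, and neither requires knowing $t$.
\begin{enumerate}
\item Given $G$, find an exact Nash equilibrium.
\item Given $\eta\le\eps_0/4$ and a game $G'$ whose payoffs are within $\eta$ of those of $G$, find a profile within distance $4t\eta$ of an equilibrium of $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
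Enumerate pairs of supports by increasing size, solving a linear program for each. For the second part, search for a well-supported $2\eta$-equilibrium of $G'$. The equilibrium of Theorem~\ref{thm:upper} is one, and any that we find is a well-supported $4\eta$-equilibrium of $G$.
\end{proof}

\section{From End-of-Line to Stable Games}

\begin{theorem}\label{thm:reduction}
Let an End-of-Line instance of size $m$ be given, and let $3\le k\le m$ with $k+1$ a power of two. For some $\eps_0=1/\poly(m)$, each of the following games can be built in time polynomial in its size. Each has $n\ge\max(m,2^{m/k})$ actions.
\begin{enumerate}
\item[(a)] A game with $n=k\,2^{O(m/k)}$ that is $O(\sqrt k)$-uniformly stable up to $\eps_0$.
\item[(b)] A game with $n=2^{O(k+m/k)}$ that is $O(1)$-uniformly stable up to $\eps_0$.
\item[(c)] For any given rational $0<\eps\le\eps_0$, a game with $n=2^{O(k+m/k)}$ that is $(\eps,O(\eps))$-stable.
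\end{enumerate}
The games in (a) and (c) have at most $2^{m+1}$ equilibria, and exactly one if the instance has a unique solution. In all three games, a solution can be recovered in polynomial time from any well-supported $\eps_0$-equilibrium, and from any profile within distance $\gamma_0$ of a Nash equilibrium. Here $\gamma_0>0$ is an absolute constant.
\end{theorem}

In (a) the number of equilibria is $n^{O(k)}$, so the game also satisfies the hypothesis of~\cite{BB}.

\paragraph{Proof idea.} The usual reductions simulate arithmetic with many mixed variables. We cannot afford this: by Theorem~\ref{thm:upper}, our game must have an equilibrium on $O(k)$ actions, although it processes $m$ bits. So we confine all arithmetic to a control game of constant size, whose strategies are points in the plane. The angle of the point acts as a clock for two Boolean registers, which pass a vertex back and forth along the line. The control game is in equilibrium only when a hand-over fails, which happens at a sink or a source. At that moment every other bit is strictly determined and contributes nothing to the condition number. What remains is the cost of making the players spread their weight over $k$ blocks of bits.

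\subsection{The registers}

We first describe a \emph{network} of nodes, each owned by one player. An ordinary node holds a constant number of bits. Each player also owns one \emph{control node}. The column player's holds a point $b$ of a finite grid in the plane. The row player's holds a grid point $a$ and a vector $\sigma$ of seven bits.

Every bit $\xi$ \emph{reads} a Boolean function $g_\xi$ of the content of one node of the other player. It has a threshold $\theta_\xi$, which is $1/2$ unless stated otherwise. A \emph{state} assigns to each node a distribution over its contents. The state is \emph{consistent} if, for every bit $\xi$,
\[ \Pr[g_\xi=1]>\theta_\xi+\tfrac1{10}\ \Rightarrow\ \xi=1\text{ surely},\qquad
\Pr[g_\xi=1]<\theta_\xi-\tfrac1{10}\ \Rightarrow\ \xi=0\text{ surely}. \]
A bit, or a function of a node, is \emph{settled} if it is constant on the support.

Networks can evaluate circuits. A gate is a node holding one bit per input, and one-bit relay nodes make the owners alternate along each wire. In a consistent state, settled inputs give settled and correct outputs.

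There are two \emph{registers}, $A$ and $B$, each with $\ell$ cells. A cell consists of a row node and a column node.
\begin{itemize}
\item The row node holds a value bit $x$, two target bits $\tau_1,\tau_2$, and selector bits $e_0,e_1,e_2$. Its output $o$ is $0$ if $e_0=1$; otherwise $\tau_1$ if $e_1=1$; otherwise $\tau_2$ if $e_2=1$; and otherwise $x$.
\item The column node holds bits $y,\rho^0,\rho^1$. The bit $y$ reads $o$, and $x$ reads $y$. For $\tau\in\{0,1\}$, the bit $\rho^\tau$ reads the event $x=\tau$, with threshold $3/4$.
\end{itemize}
For a register $X$, let $\hat X$ be the word formed by its bits $\rho^1$. For a word $w$, the test $X\equiv w$ is the conjunction, over cells $i$, of the bit $\rho^{w_i}$ of cell $i$. Each term is computed by a single gate that holds $w_i,\rho^0,\rho^1$. We call $X$ \emph{clean with value $w$} if its value bits surely equal $w$.

The target words of $A$ are $\hat B$ and $S(\hat B)$, and those of $B$ are $P(\hat A)$ and $\hat A$. The point $b$ gives each register an instruction: hold, load $0$, or load one of its two targets. The three selector bits read the indicators of the three load instructions.

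Use polar coordinates $(r,\phi)$, where $\phi\in\mathbb R/6\mathbb Z$ is a smooth counterclockwise parametrization of the angle. Choose it so that $\phi=0$ on the positive horizontal axis and $\phi=4$ on the negative one. If $b$ has $r<1/2$, both registers load $0$. If $1/2\le r<3/2$, both hold. If $r\ge3/2$ and $\phi\in[j-\frac12,j+\frac12)$, then $b$ is in \emph{mode $j$}, with the following instructions. Indices are taken modulo $6$.
\begin{center}
\begin{tabular}{c|l|l|l}
$j$ & $A$ & $B$ & test $T_j$\\\hline
0 & hold & load $P(\hat A)$ & $A\equiv\hat A$\\
1 & hold & load $\hat A$ & $A\equiv\hat A$ and $B\equiv\hat A$\\
2 & hold & hold & $B\equiv\hat B$ and $A\equiv\hat B$\\
3 & load $\hat B$ & hold & $B\equiv\hat B$\\
4 & load $S(\hat B)$ & hold & $B\equiv\hat B$, $A\equiv S(\hat B)$, and $P(S(\hat B))=\hat B$\\
5 & hold & hold & $A\equiv\hat A$, $B\equiv P(\hat A)$, and $S(P(\hat A))=\hat A$
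\end{tabular}
\end{center}
Circuits compute these six tests, together with the test $T_*$ that $A\equiv0$. The seven bits of $\sigma$ read the results and carry the same names. The network has $O(m)$ nodes. We may attach any further circuit with inputs $\hat A,\hat B$, counting its size in $m$.

\begin{lemma}\label{lem:tests}
In a consistent state the following hold, where $b$ ranges over the support.
\begin{enumerate}
\item If every $b$ tells $A$ to hold or to load $0$, then $T_*$ is settled, and it is $1$ exactly when $A$ is clean with value $0$. If every $b$ tells $A$ to load $0$, then $T_*=1$.
\item If every $b$ is in mode $j$ or $j+1$, then $T_j$ is settled.
\item If every $b$ is in mode $j$, then $T_{j-1}=T_j$, with exactly two exceptions:
\begin{itemize}
\item $j=4$ and $B$ is clean with a value $u$ such that $P(S(u))\neq u$; then $(T_3,T_4)=(1,0)$;
\item $j=0$ and $A$ is clean with a value $u$ such that $S(P(u))\ne u$; then $(T_5,T_0)=(0,1)$.
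\end{itemize}
In these two cases every bit is settled and surely equals the function it reads, and the values depend only on $j$ and $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a cell in which $o\in\{x,\tau\}$ surely, for a fixed $\tau\in\{0,1\}$. If $\Pr[x=\tau]>0.6$, then $\Pr[o=\tau]>0.6$. So $y=\tau$ surely, hence $x=\tau$ surely, and $\rho^\tau=1$. Otherwise $\Pr[x=\tau]\le 0.6$, and $\rho^\tau=0$. Also, if $o=\tau$ surely, then $x=\tau$ surely. This has two consequences.

First, suppose that $w$ is settled and every $b$ tells $X$ to hold or to load $w$. Then the test $X\equiv w$ is settled, and it is true exactly when $X$ is clean with value $w$. It is true if every $b$ says to load $w$.

Second, suppose that every $b$ tells $X$ to hold. Then the observation applies to both values of $\tau$. So $\hat X$ is settled, and $X\equiv\hat X$ is true exactly when $X$ is clean.

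Parts 1 and 2 now follow from the table. For part 3, when $j=1$ or $j=3$, the two tests differ by a condition that the load instruction makes true. When $j=2$, both say that the registers are clean and equal. When $j=5$, both say that $B$ and $A$ are clean with values $u$ and $u'$ satisfying $S(u)=u'$ and $P(u')=u$. When $j=4$ or $j=0$, the load instruction leaves only the stated difference. In the exceptional cases both registers are clean and all selectors are settled, so all remaining bits are determined through the circuits.
\end{proof}

\subsection{The control game}

Let $\psi:[0,\infty)\to[0,6]$ be continuous, equal to $6$ near $3$, and zero outside $(2,4)$. For a point $a=(r,\phi)$, let $W(a)$ be the vector of length $\psi(r)$ whose direction is that of $a$ turned counterclockwise by $r-3$ radians. For $v\in[0,1]$,
\begin{equation}\label{eq:fix}
vW(a)=a\quad\Longleftrightarrow\quad a=0,\ \text{ or }\ r=3\text{ and }v=1/2 .
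\end{equation}
Let $v_\sigma(\phi)$ equal $T_j$ on $[j+\frac1{10},j+\frac9{10}]$, and interpolate linearly between these intervals.

For $|\phi-4|\le\frac1{10}$, let $F_+$ be the map $v_\sigma W$ with $(T_3,T_4)=(1,0)$. For $|\phi|\le\frac1{10}$, let $F_-$ be the map $v_\sigma W$ with $(T_5,T_0)=(0,1)$, and extend it by zero to the disc $r\le1$. By~\eqref{eq:fix}, their only nonzero fixed points are the Cartesian points $c_+=(-3,0)$ and $c_-=(3,0)$, respectively.

Near these points, the displacement $vW(a)-a$ has radial and angular components
\[ \bigl(6v\cos(r-3)-r,\ \ 6v\sin(r-3)\bigr). \]
Its Jacobian determinant with respect to $(r,\phi)$ at the fixed point is $-18\,dv/d\phi$. So $c_+$ has index $+1$ and $c_-$ has index $-1$. The origin has index $+1$.

Choose small discs $D_\pm$ around $c_\pm$, inside $2<r<4$ and inside the respective sectors. Let
\[ U=\{r\le1\}\cup\{r\le4,\ |\phi|\le\tfrac1{10}\}, \]
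which is a topological disc. By Fact~\ref{f:hopf}, there are continuous maps $G_+,G_-,G_*$ on the plane, vanishing outside $D_+,D_-,U$ respectively, with these properties:
\begin{itemize}
\item $F_++G_+$ is constant and equal to $c_+$ near $c_+$, and has no other fixed point in $D_+$.
\item $F_-+G_-$ equals $(a_1,a_2)\mapsto(3+9(a_1-3),\,0)$ near $c_-$, and has no other fixed point in $D_-$.
\item $F_-+G_*$ has no fixed point in $U$.
\end{itemize}
The first two local models have indices $+1$ and $-1$, as required. The third map exists because the indices of $0$ and $c_-$ cancel. Define
\[ f(a,\sigma)=v_\sigma W(a)+T_3(1-T_4)\,G_+(a)+T_0(1-T_5)(1-T_*)\,G_-(a)+T_*\,G_*(a). \]
This map is bounded and uniformly continuous in $a$, and does not depend on the instance.

The grid is the part of $(-3+h\mathbb Z)\times h\mathbb Z$ in a square that contains the range of $f$ with room to spare. Here $h=12/N_0$ for a large odd constant $N_0$. Thus $c_+$ is a grid point and $c_-$ is midway between two grid points. Irrational values of $f$ on the grid are rounded to rationals within distance $h$. In the \emph{control game} the payoffs are
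\[ u_R=-\|a-b\|_2^2,\qquad u_C=-\|b-f(a,\sigma)\|_2^2, \]
multiplied by a constant so that they lie in $[-1,0]$.

\begin{lemma}\label{lem:control}
The constants $h$ and $\eta_0>0$ can be chosen so that the following holds. Suppose that a state is consistent, and that its control nodes form a well-supported $\eta$-equilibrium of the control game, with $\eta\le\eta_0$. Then one of the two exceptions of Lemma~\ref{lem:tests} occurs, and $u$ is a sink or a source, respectively. Moreover, the distributions of $a$ and $b$ are within $O(\eta)$ of an exact equilibrium of the control game with $\sigma$ fixed. That equilibrium has the same supports, and depends only on which exception occurs.
\end{lemma}

\begin{proof}
We work with unscaled payoffs and assume $\eta\le h^2/4$. Put $z=\E b$. Up to additive constants, the row player's payoff is $-\|a-z\|_2^2$ and the column player's is $-\|b-\E f\|_2^2$. So every $a$ in the support is within $h$ of $z$, and every $b$ in the support is within $h$ of $\E f$. Hence $z$ is within $h$ of $\E f$, and every such $b$ is within $2h$ of $z$. By uniform continuity,
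\begin{equation}\label{eq:approx}
\|z-\E_\sigma f(z,\sigma)\|_2\le\omega(h),
\end{equation}
where $\omega(h)\to0$ as $h\to0$, uniformly over instances and states. Write $z=(r,\phi)$, and take $h$ small.

If $z\in U$, then $T_*$ is settled by Lemma~\ref{lem:tests}. Suppose it is $1$. If $r\le2$, then $W(z)=0$. If $r>2$, then every $b$ is in mode $0$ and $A$ is clean with value $0$; since $S(P(0))\ne0$, we have $(T_5,T_0)=(0,1)$. Either way, $f(z,\sigma)=(F_-+G_*)(z)$ surely. This map has no fixed point on the compact set $U$, which contradicts~\eqref{eq:approx}.

So either $z\notin U$ or $T_*=0$, and the last term of $f(z,\sigma)$ vanishes. Also $r\ge1/4$, since otherwise every $b$ would load $0$ and $T_*$ would be $1$. Unless $2<r<4$, we have $f(z,\sigma)=0$, again contradicting~\eqref{eq:approx}.

Now let $2<r<4$. If $\phi\in(j+\frac1{10},j+\frac9{10})$, then every $b$ is in mode $j$ or $j+1$, so $T_j$ is settled. If $|\phi-j|\le\frac1{10}$, then every $b$ is in mode $j$, so $T_{j-1}$ and $T_j$ are settled. Outside the two exceptions, it follows that $f(z,\sigma)$ is surely $0$ or surely $W(z)$. By~\eqref{eq:fix}, neither map has a fixed point on the annulus $2\le r\le4$, so this too is impossible.

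Thus an exception occurs. If $j=0$, then $z\in U$, so $T_*=0$ and $u\ne0$. Hence $u$ is a sink when $j=4$ and a source when $j=0$. In these cases $f(z,\sigma)$ equals $(F_++G_+)(z)$ and $(F_-+G_-)(z)$, respectively. By~\eqref{eq:approx} and compactness, the whole support of $a$ lies in the neighborhood of $c_\pm$ where the local model applies.

For a sink, $\E f=c_+$. Every other grid point loses at least $h^2$, so $b=c_+$ surely, and then $a=c_+$ surely. This is an exact equilibrium.

For a source, the same reasoning makes both second coordinates zero. Let $\bar a,\bar b$ be the means of the first coordinates. We have $|\bar a-\bar b|\le h$ and $|\bar b-3-9(\bar a-3)|\le h$, so $|\bar a-3|\le h/4$. Since $\eta<h^2$, strict convexity of the squared distance confines each player to two adjacent grid values. Therefore the row player uses exactly the values $3\pm h/2$. Near-indifference between them gives $2h|\bar b-3|\le\eta$. So the column player also uses exactly these values, and $18h|\bar a-3|\le\eta$. Both distributions are thus within $\eta/(2h^2)$ of uniform on the two points, and the uniform pair is an exact equilibrium.
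\end{proof}

\subsection{Assembling the game}

The next lemma supplies zero-sum games that spread weight over $k$ blocks. Its proof is in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:spread}
Let $k\geq 3$, with $k+1$ a power of two. There are explicit zero-sum games $H$, with $k$ actions per player, and $K_\delta$ for $0\le\delta\le1$, with $k(2^k+1)$ actions per player. They have entries in $[-6,6]$ and value $-1/k$, and each action belongs to one of $k$ blocks. If $\eps,\delta\le1/(8k^2)$, then every well-supported $\eps$-equilibrium of either game gives each block weight at least $1/(2k)$, and:
\begin{enumerate}
\item[(a)] $H$ has a unique equilibrium and is $(\eps,\sqrt k\,\eps)$-stable;
\item[(b)] $K_0$ is $(\eps,8\eps)$-stable;
\item[(c)] $K_\delta$ is $(\delta/2,11\delta)$-stable for $\delta>0$.
\end{enumerate}
For every $0<\delta\le1$, the game $K_\delta$ has a unique equilibrium. Moreover, for every $\eps$, the block weights in its well-supported $\eps$-equilibria are within $\ell_1$ distance $\delta+2\eps$ of uniform.
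\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Attach to the network a circuit that encodes $(\hat A,\hat B)$, padded to length at least $m$, with the code of Fact~\ref{f:code}. Store the $L\geq m$ code bits in one-bit row nodes. Divide each player's ordinary nodes into $k$ blocks of $O(m/k)$ bits, with at most $2L/k$ code bits per block. Let $K$ be $H$, $K_0$, or $K_{6\eps}$, in cases (a), (b), and (c) respectively.

A \emph{control action} is a content for the player's control node. An \emph{ordinary action} is an action $\iota$ of $K$, together with contents for all of the player's nodes in the block of $\iota$. This gives the stated bounds on $n$. The \emph{base payoffs} are
\[
\begin{array}{c|cc}
 & \text{control} & \text{ordinary}\\\hline
\text{control} & (60+u_R,\ -60+u_C) & (0,0)\\
\text{ordinary} & (0,0) & (60+K(\iota,\iota'),\ -60-K(\iota,\iota')).
\end{array}
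\]
We subtract penalties from them. Let $N$ be the number of bits in the network, and let $\mu=1/(100k^2N)$. Suppose a player's action contains a bit $\xi$, and the opponent's action contains the node that $\xi$ reads. The player pays $\mu\theta_\xi$ if $(\xi,g_\xi)=(1,0)$, and pays $\mu(1-\theta_\xi)$ if $(\xi,g_\xi)=(0,1)$.

Set $\eps_0=\min(\mu/(100k),\eta_0/3)$. Let $(p,q)$ be a well-supported $\eps'$-equilibrium with $\eps'\le\eps_0$.

\emph{Step 1: every block has weight.} Let $\lambda$ and $\nu$ be the weights that the row and column players put on control actions. The profile is a well-supported $(\eps'+\mu N)$-equilibrium for the base payoffs. If $\nu>2/3$, then control rows earn at least $36$ and ordinary rows at most $22$. This forces $\lambda=1$ and then $\nu=0$, a contradiction. Similarly, $\nu<1/3$ forces $\lambda=0$ and then $\nu=1$. Finally, $\lambda>2/3$ forces $\nu=0$, and $\lambda<1/3$ forces $\nu=1$. So $\lambda,\nu\in[1/3,2/3]$.

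Conditioned on ordinary actions, the distributions $(\bar p,\bar q)$ of $\iota,\iota'$ form a well-supported equilibrium of $K$ with error $3(\eps'+\mu N)\le1/(8k^2)$. By Lemma~\ref{lem:spread}, each block has total weight at least $1/(6k)$.

\emph{Step 2: the profile encodes a solution.} Give each node the distribution of its content, conditioned on the action containing it. A player's base payoff does not depend on that player's own bits. So changing a bit $\xi$ from $0$ to $1$ changes the payoff by
\[ \mu w\,(\Pr[g_\xi=1]-\theta_\xi), \]
where $w\ge1/(6k)$ is the weight of the node that $\xi$ reads. Since $\eps'<\mu/(60k)$, the state is consistent.

Changing one's own grid point affects none of one's own penalties. So the control nodes form a well-supported $3\eps'$-equilibrium of the control game, and Lemma~\ref{lem:control} applies. The profile therefore has a \emph{label}, which is a sink or a source, and this label determines every bit. It can be read from the supports.

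\emph{Step 3: an exact equilibrium is nearby.} Call an action \emph{correct} if its bits have the values that the label determines. Consider any opposing strategy that uses only correct actions, with the grid points of Lemma~\ref{lem:control}. Against it, correct actions pay no penalty. Any other action earns no more than the correct one with the same $\iota$ or the same grid point. In particular, $(\bar p,\bar q)$ is a well-supported $3\eps'$-equilibrium of $K$.

Take $\tau=\sqrt k$ in case (a), and $\tau=22$ in the other cases. In case (c), take $\eps'=\eps$. By Lemma~\ref{lem:spread}, $(\bar p,\bar q)$ is within $3\tau\eps'$ of an equilibrium of $K$. Form a new profile from this equilibrium, the exact control equilibrium of Lemma~\ref{lem:control}, and correct bits. Choose its control weights by
\begin{equation}\label{eq:weights}
\nu^*(60+u_R^*)=(1-\nu^*)(60-1/k),\qquad \lambda^*(60-u_C^*)=(1-\lambda^*)(60-1/k),
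\end{equation}
where $u_R^*,u_C^*$ are the payoffs of the control equilibrium. Both types of action are then equally good, so the new profile is a Nash equilibrium.

In $(p,q)$, each player's best control action and best ordinary action earn within $\eps'$ of each other. The best-response values in the control game and in $K$ are within $O(\tau\eps')$ of their exact values. Hence $\lambda$ and $\nu$ satisfy~\eqref{eq:weights} up to $O(\tau\eps')$, and they are within $O(\tau\eps')$ of $\lambda^*$ and $\nu^*$. The two profiles are therefore at distance $O(\tau\eps')$. This proves the stability claims.

\emph{Step 4: counting and decoding.} For a Nash equilibrium, the same argument shows that $(\bar p,\bar q)$ and the control distributions are exact equilibria, and that~\eqref{eq:weights} holds. In cases (a) and (c), the game $K$ has one equilibrium. So there is at most one Nash equilibrium per label, which gives the stated counts.

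Finally, let $p'$ be within distance $\gamma_0$ of the row strategy $p$ of a Nash equilibrium. In each block, choose the content with the most weight under $p'$. A block in which this choice is wrong contributes at least $1/(6k)$ to $\|p-p'\|_1\le2\gamma_0$. So at most $12\gamma_0k$ blocks are wrong, and they contain at most a $24\gamma_0$ fraction of the code bits. For small $\gamma_0$ we can decode $(\hat A,\hat B)$, and one of these two words is a solution.
\end{proof}

\begin{corollary}\label{cor:lower}
Consider the task of finding a profile within distance $\gamma_0$ of a Nash equilibrium. Fix any $c>0$ and $0<\gamma<1$. For $t$-uniformly stable games with finitely many equilibria:
\begin{enumerate}
\item the task is PPAD-hard for $t=n^c$;
\item under ETH for PPAD, it cannot be done in time $n^{O(t^{2-\gamma})}$, even for $t\le\log^cn$;
\item if it can be done in time $g(t)\,n^{o(t^2)}$ for some function $g$, then End-of-Line can be solved in time $O(2^{\delta m})$ for every $\delta>0$.
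\end{enumerate}
Moreover, there is a constant $t_0$ such that, under ETH for PPAD, time $n^{O(\log^{1-\gamma}n)}$ is impossible for each of these classes:
\begin{enumerate}\setcounter{enumi}{3}
\item $t_0$-uniformly stable games;
\item $(\eps,t_0\eps)$-stable games with finitely many equilibria, for a given $\eps=1/\poly(n)$.
\end{enumerate}
All five statements also hold for finding a well-supported $1/\poly(n)$-equilibrium.
\end{corollary}

\begin{proof}
For the first three parts use Theorem~\ref{thm:reduction}(a).

For part 1, take $k=\Theta(m)$ and pad the instance with idle gates to size $\lceil c'k\log_2 m\rceil$. Then $m^{c'}\le n\le\poly(m)$ and $t=O(\sqrt m)$, so $t\le n^c$ for a large constant $c'$.

For part 2, take $k=\Theta(m^\alpha)$ with $\alpha/2<c(1-\alpha)$. Then $t=O(m^{\alpha/2})$ and $\log n=\Theta(m^{1-\alpha})$. The running time would be $2^{O(m^{1-\alpha\gamma/2})}$.

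For part 3, take $k$ to be a large constant. The running time is $2^{(m/k)\cdot o(k)}$, up to a factor depending only on $k$.

For parts 4 and 5, use (b) and (c) with $k=\Theta(\sqrt m)$. Then $n=2^{\Theta(\sqrt m)}$, and the running time would be $2^{O(m^{1-\gamma/2})}$.
\end{proof}

\section{Games with a Unique Equilibrium}

The reduction above gives hardness at inverse-polynomial accuracy. We now use it to obtain hardness at constant accuracy for games with only one equilibrium.

\begin{theorem}\label{thm:unique}
Assume ETH for Unique-End-of-Line. There is a constant $\eps^*>0$ such that, for every $\gamma>0$, no algorithm finds an $\eps^*$-equilibrium in time $n^{O(\log^{1-\gamma}n)}$ in every game with a unique Nash equilibrium.
\end{theorem}

\paragraph{Proof idea.} Rubinstein's game is hard to approximate, but may have many equilibria. We make it a fallback, which the players enter only when a probabilistically checkable proof about the solution fails. In an exact equilibrium, our game computes the proof, so the fallback is unused. In an approximate equilibrium, either the fallback is solved, or the proof is accepted and reveals a bit of the solution.

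\begin{proof}
By Fact~\ref{f:ws}, it suffices to treat well-supported $\eps$-equilibria, for a constant $\eps$. Take an instance of size $m$ with unique solution $u$. Fix a position $i$ and a bit $\beta$. Apply Fact~\ref{f:pcp} to the circuit that accepts exactly the sinks whose $i$th bit is $\beta$. This gives a formula with $M=m\,\mathrm{polylog}\,m$ clauses.

\emph{A test for the formula.} Divide the variables into $\lceil\sqrt M\rceil$ groups of size $O(\sqrt M)$. Greedily color the clauses with $O(\sqrt M)$ colors, so that two clauses of the same color never touch the same group. Add empty colors and groups until there are $k=\Theta(\sqrt M)$ of each, with $k+1$ a power of two.

An \emph{answer} for a color is an assignment to the variables of its clauses that satisfies those clauses. An answer for a group is any assignment to its variables. Answers have $O(k)$ bits. Two answers \emph{clash} if they disagree on a variable.

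Suppose $u_i\ne\beta$, and fix an answer for every color and every group. The group answers violate $\Omega(M)$ clauses. Each such clause causes a clash, and distinct clauses do so in distinct pairs. Hence a uniformly random color and group clash with probability at least some constant $c_1\in(0,1)$. By averaging, this also holds when the two answers are chosen independently at random.

\emph{The game.} Choose a constant $\eta$ that is small compared with $c_1$, and then a much smaller constant $\eps$. Each player's actions fall into three parts, $\mathcal U$, $\mathcal L$, and $\mathcal F$. If both players choose the same part, the row player receives $1$, the column player receives $-1$, and both also receive the following inner payoffs.
\begin{itemize}
\item $\mathcal U$ is the game of Theorem~\ref{thm:reduction}(a), scaled to $[0,\eps]$. We attach to its network the polynomial-size circuit that maps the witness $\hat B$ to an assignment for the formula. Both players hold copies of the output bits. We use enough blocks that this game has size $\poly(m)$.
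\item An action in $\mathcal L$ is an action of $K_\eta$, together with an answer for its block. The row player's blocks are the colors, and the column player's are the groups. The row player receives $(K_\eta+1/k)/100$. The column player receives the negative of this, and loses a further $\eta$ if the answers clash.
\item $\mathcal F$ is the game of Fact~\ref{f:rub}, scaled to $[0,1/10]$.
\end{itemize}
There are two more charges, and all other payoffs are zero. First, the column player pays $\theta=1/2+\eta c_1/100$ for any action in $\mathcal F$. Second, a player in $\mathcal L$ facing an action in $\mathcal U$ pays $\eps/(3M)$ for each variable on which the answer disagrees with an output bit contained in that action. These last charges total at most $\eps$.

The game has $2^{m^{1/2+o(1)}}$ actions, and its inner payoffs have absolute value at most $1/10$. Let $\lambda_X$ and $\nu_X$ be the weights that the row and column players put on part $X$.

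\emph{Weights.} Consider a well-supported $\eps$-equilibrium. Some part has $\nu_X\ge1/3$, so the row player can earn at least $0.3-\eps$. Hence
\begin{equation}\label{eq:follow}
\lambda_X>0\ \Longrightarrow\ \nu_X\ge1/4 .
\end{equation}
Suppose $\lambda_{\mathcal U}<1/10$. Then the column player earns at least $-0.11$ in $\mathcal U$ and at most $-1/2$ in $\mathcal F$. So $\nu_{\mathcal F}=0$, whence $\lambda_{\mathcal F}=0$ and $\lambda_{\mathcal L}>0.9$. But then $\nu_{\mathcal L}=0$, contradicting~\eqref{eq:follow}. The same argument applies with $\mathcal U$ and $\mathcal L$ exchanged. Thus $\lambda_{\mathcal U},\lambda_{\mathcal L}\ge1/10$ and $\nu_{\mathcal U},\nu_{\mathcal L}\ge1/4$.

\emph{If $u_i=\beta$, the equilibrium is unique.} In a Nash equilibrium, play conditioned on $\mathcal U$ is the unique equilibrium of $\mathcal U$. There every block has positive weight, $\hat B=u$, and the output bits form a satisfying assignment. Call an answer \emph{honest} if it agrees with this assignment.

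The row player's payoff depends on its own answer only through the last charge, so it uses only honest answers. An honest column answer then never clashes and pays no charge, so the column player also uses only honest answers. Play conditioned on $\mathcal L$ is therefore the unique equilibrium of $K_\eta$, with inner payoffs zero.

The column player now earns at least $-\min(\lambda_{\mathcal U},\lambda_{\mathcal L})\ge-1/2>-\theta$. So $\nu_{\mathcal F}=0$, and $\lambda_{\mathcal F}=0$ by~\eqref{eq:follow}. The remaining weights are fixed by each player's indifference between $\mathcal U$ and $\mathcal L$.

\emph{Approximate equilibria are informative.} Now let $\beta$ be arbitrary, and consider a well-supported $\eps$-equilibrium. Let $\pi$ be the probability of a clash, conditioned on both players choosing $\mathcal L$. Under this conditioning, the actions of $K_\eta$ form a well-supported $O(\eta)$-equilibrium. By Lemma~\ref{lem:spread}, the color and the group are within $O(\eta)$ of uniform. So, for small $\eta$,
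\[ \pi<c_1/2\quad\Longrightarrow\quad u_i=\beta . \]

Suppose instead that $\pi\ge c_1/2$. The row player pays nothing for clashes, so it earns at least the value of $K_\eta$ minus $O(\eps)$ in that game. The column player's expected inner payoff in $\mathcal L$ is thus at most $O(\eps)-\eta\pi$. It uses both $\mathcal U$ and $\mathcal L$, and it can earn at least $-\theta-\lambda_{\mathcal F}$ in $\mathcal F$. Hence
\[ \lambda_{\mathcal U}\le\theta+\lambda_{\mathcal F}+O(\eps),\qquad \lambda_{\mathcal L}(1+\eta\pi)\le\theta+\lambda_{\mathcal F}+O(\eps). \]
Adding these inequalities and using $\lambda_{\mathcal L}\ge1/10$ gives
\[ \eta c_1/20\le\eta c_1/50+3\lambda_{\mathcal F}+O(\eps). \]
So $\lambda_{\mathcal F}\ge\eta c_1/200$ for small $\eps$, and $\nu_{\mathcal F}\ge1/4$ by~\eqref{eq:follow}. Play conditioned on $\mathcal F$ is then an $O(\eps/(\eta c_1))$-equilibrium of Rubinstein's game. For small $\eps$, it yields $u$.

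\emph{Conclusion.} Run the supposed algorithm on this game for every pair $(i,\beta)$. Stop each run at its time bound, and discard any output that is not a well-supported $\eps$-equilibrium. Each remaining output either yields $u$ or proves that $u_i=\beta$. For every $i$, the run with $\beta=u_i$ satisfies the promise, so its output remains. We therefore find $u$ in time $2^{m^{1-\gamma/2+o(1)}}$, where we may assume $\gamma<1$. This contradicts the hypothesis.
\end{proof}

\appendix
\section{Standard Facts}\label{app:facts}

\begin{fact}[\cite{Nor}]\label{f:norde}
Every bimatrix game has a \emph{quasi-strict} equilibrium, that is, one in which every pure best response has positive probability.
\end{fact}

The next fact holds because maps from the circle to the punctured plane are classified up to homotopy by their winding number.

\begin{fact}\label{f:hopf}
Let $F$ be a continuous map from a closed topological disc $D\subset\mathbb R^2$ to $\mathbb R^2$, with no fixed point on $\partial D$. Its \emph{index} is the winding number of $F(a)-a$ along $\partial D$. When the fixed points are isolated, this is the sum of their indices.

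If the index is zero, then $F|_{\partial D}$ has a continuous extension to $D$ with no fixed point. If $D'\subset D$ are concentric round discs of different radii, and $F'$ is a map on $D'$ with the same index, then $F|_{\partial D}$ and $F'$ have a common continuous extension with no fixed point outside $D'$.
\end{fact}

\begin{fact}[\cite{Spi}]\label{f:code}
There are binary codes of constant rate with linear-size encoding circuits, constructible in polynomial time, that can be decoded in polynomial time from a constant fraction of errors.
\end{fact}

\begin{fact}[\cite{CDT}]\label{f:ws}
An $\eps^2/8$-equilibrium can be converted in polynomial time to a well-supported $\eps$-equilibrium.
\end{fact}

\begin{fact}[\cite{BS,Din}]\label{f:pcp}
A circuit of size $m$ can be transformed in polynomial time into a 3CNF formula with $m\,\mathrm{polylog}\,m$ clauses, in which each variable occurs $O(1)$ times. Any accepted input can be mapped in polynomial time to a satisfying assignment. If no input is accepted, then every assignment violates a constant fraction of the clauses.
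\end{fact}

\begin{fact}[\cite{Rub}]\label{f:rub}
There are a constant $\eps_R>0$ and a reduction that maps an End-of-Line instance of size $m$ to a game whose $\eps_R$-equilibria all yield solutions. Building the game and recovering a solution both take time $2^{m^{1/2+o(1)}}$.
\end{fact}

\section{Additional Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
In a well-supported $\eps$-equilibrium of a zero-sum game, each player's best response earns at most that player's value plus $2\eps$. We use this throughout. We argue about the column strategy; the row strategy is treated in the same way, with $-H$ in place of $H$. Let $w$ be the vector of block weights minus the uniform vector.

\emph{The game $H$.} Delete the all-ones row and column from the Sylvester--Hadamard matrix of order $k+1$. The resulting matrix $H$ is symmetric and satisfies $H\mathbf1=-\mathbf1$ and $H^2=(k+1)I-\mathbf1\mathbf1^T$. Each action is its own block. Uniform play is an equilibrium, of value $-1/k$.

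Since $w$ sums to zero, so does $Hw$, and $\|Hw\|_2=\sqrt{k+1}\,\|w\|_2$. Every entry of $Hw$ is at most $2\eps$, so $\|Hw\|_1\le4k\eps$. Hence $\|w\|_\infty\le4\sqrt k\,\eps\le1/(2k)$, and both players have full support. The entries of $Hw$ are then within $\eps$ of each other, so $\|Hw\|_\infty\le\eps$. This gives $\|w\|_2\le\eps$ and $\|w\|_1\le\sqrt k\,\eps$, which proves (a).

\emph{The games $K_\delta$.} An action is a pair $(i,s)$, where $i$ is a block and $s\in\{0\}\cup\{\pm1\}^k$. Let $\tilde s$ be $s$ with its mean subtracted from every coordinate. Define
\[ K_\delta\bigl((i,s),(j,s')\bigr)=H_{ij}+\tilde s_j-\tilde s'_i-\delta[s\ne0]+\delta[s'\ne0]. \]
For a column strategy, put $\chi=\E\tilde s'$ and $\pi=\Pr[s'\ne0]$. Then row $(i,s)$ earns
\[ -1/k+(Hw-\chi)_i+\langle s,w\rangle-\delta[s\ne0]+\delta\pi . \]
So uniform blocks with the zero vector are optimal for both players, and the value is $-1/k$. In a well-supported $\eps$-equilibrium,
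\[ \max_i(Hw-\chi)_i+\max(0,\|w\|_1-\delta)+\delta\pi\le2\eps . \]
All three terms are nonnegative, because $Hw-\chi$ sums to zero. Hence $\|w\|_1\le\delta+2\eps$. If $\eps=0$ and $\delta>0$, then $\pi=0$, so $\chi=0$ and then $w=0$. This proves the last two claims of the lemma.

Now let $\eps,\delta\le1/(8k^2)$. Then every block has weight at least $1/(2k)$ for both players. The row payoff is a function of $i$ plus a function of $s$, and every $i$ is used. So the entries of $Hw-\chi$ are within $\eps$ of each other, and
\[ \|\chi\|_\infty\le\eps+\|w\|_1\le\delta+3\eps . \]

For (b), let $\delta=0$. Rescale the blocks to have equal weight. This moves the strategy by at most $\eps$, and changes $\chi$ to a vector $\chi'$ with $\|\chi'\|_\infty\le7\eps$. Then mix in, with weight $7\eps$, a strategy that chooses a uniform block and independent signs with mean $-(1-7\eps)\chi'/(7\eps)$. The result has $w=0$ and $\chi=0$, so it is optimal. It lies within $8\eps$ of the original strategy.

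For (c), let $\delta=2\eps$. Then $\|w\|_1\le4\eps$ and $\|\chi\|_\infty\le5\eps$ for both players. Let $w^R$ denote the row player's vector $w$. Comparing with $s'=0$ shows that every nonzero $s'$ in the column support has $\langle s',w^R\rangle\ge\delta-\eps=\eps$. Averaging gives
\[ \pi\eps\le\langle\chi,w^R\rangle\le20\eps^2 . \]
The distance to the unique optimal strategy is therefore at most $\pi+\|w\|_1/2\le22\eps=11\delta$.
\end{proof}

\end{document}
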